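\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Gaussian $\beta$-ensemble with arbitrary source]{Classification of the scaling limits of correlations of characteristic polynomials for the Gaussian $\beta$-ensemble with arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}
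\keywords{Random matrices, Beta-ensembles, External source, Universality, Entire functions with real zeros}
\subjclass[2020]{15B52, 60B20, 30D15}

\begin{abstract}
We determine the local asymptotics of the averaged product of $n$ characteristic polynomials in the Gaussian $\beta$-ensemble with external source, for all $\beta>0$ and all $n$, with no assumption on the source or on the point of the spectrum. One explicit parameter $\lambda$ separates two regimes. When $\lambda$ is large, a universal bulk formula holds with an error bound that is uniform over all sources. When $\lambda$ is bounded, the rescaled correlations form a normal family, and their limits are parametrized by a classical infinite-dimensional class of entire functions with real zeros. The Gaussian, Airy and Pearcey limits, found by Desrosiers and Liu for sources of small rank and by Forrester and Liu for essentially two-valued sources, are special cases. We also obtain necessary and sufficient conditions for the bulk limit and for the Airy limit at the upper edge.
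\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gaussian ensembles with source}

Fix $t>0$ and an $N\times N$ Hermitian matrix $\mathbf F$ over the real numbers ($\beta=1$), the complex numbers ($\beta=2$) or the quaternions ($\beta=4$), with eigenvalues $f=(f_1,\ldots,f_N)$. If a matrix $\mathbf X$ of the same type is drawn with weight $\exp\{-\beta\,\mathrm{Tr}(\mathbf X-\mathbf F)^2/4t\}$, then its eigenvalues have a density proportional to
\begin{equation}\label{density}
\exp\Big\{-\frac{\beta}{4t}\sum_{i=1}^N(x_i^2+f_i^2)\Big\}\,|\Delta_N(x)|^\beta\;{}_0\mathcal F_0^{(2/\beta)}\Big(\frac{\beta x}{2t};f\Big).
\end{equation}
Here $\Delta_N(x)=\prod_{j<k}(x_k-x_j)$, and ${}_0\mathcal F_0$ is the hypergeometric series recalled in Section \ref{secseries}. Formula \eqref{density} makes sense for every $\beta>0$ and defines the Gaussian $\beta$-ensemble with source $f$. It is the law at a fixed time of Dyson's Brownian motion started from $f$ \cite{forrester,fl}. The normalization in \cite{dl2} is $t=1/2$. For $t=1/N$ and $f=0$ the spectrum fills $[-2,2]$.

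The effect of the source on the eigenvalues is best understood for $\beta=2$, where the model is determinantal. A source of small rank produces the transition of Baik, Ben Arous and P\'ech\'e at the edge \cite{bbp,peche}. A source with two values can produce a cusp with Pearcey statistics \cite{bh,bk}. Sine and Airy limits hold for large classes of sources of full rank \cite{sh1,sh2,cp,cnv}, and Airy kernels with infinitely many parameters appear in \cite{bp}. Katori and Tanemura \cite{kt} described limits of unscaled Dyson Brownian motion through an entire function that vanishes on the initial configuration, and Assiotis and Li \cite{al} recently extended this to the Laguerre--P\'olya class. For general $\beta$, the largest eigenvalues have been treated under a rank one source \cite{bv} and, for general sources, at a regular square-root edge \cite{hxx}.

\subsection{Goals}

This paper concerns the averages
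\begin{equation}\label{defK}
K_{\beta,N}(s;f)=\Big\langle\prod_{j=1}^n\prod_{i=1}^N(s_j-x_i)\Big\rangle,\qquad s\in\C^n,
\end{equation}
taken with respect to \eqref{density}. For general $\beta$, their scaling limits have been computed for particular sources. Desrosiers and Liu treated $f=0$ in \cite{dl1}, and Forrester treated $n=1$ with a source of finite rank \cite{for2012}. In \cite{dl2}, Desrosiers and Liu obtained the subcritical, critical, supercritical and bulk limits for all $n$. Their source has finite rank, with an extension to rank $o(N^{1/3})$ in the first two regimes and $o(N^{1/2})$ in the last two. Forrester and Liu \cite{fl} then found a Pearcey transition at the origin, when all but finitely many of the $f_k$ take two opposite values in equal numbers.

Our aim is to remove all assumptions on the source. We let $f$, $t$ and the point $E\in\R$ around which the $s_j$ are placed depend on $N$ in any way. We ask on which scale \eqref{defK} should be observed, which limits can occur, and exactly when each of them occurs.

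As in \cite{dl2,fl}, we start from the duality formula of Desrosiers \cite{des}. Write $p_k(s)=\sum_js_j^k$ and
\[
\beta'=\frac4\beta,\qquad d_n=n+\frac{2n(n-1)}{\beta},\qquad \cJ(x;y)={}_0\mathcal F_0^{(\beta/2)}(x;y)\quad(x,y\in\C^n).
\]
The formula is stated for $t=1/2$ in \cite[Section 1.2]{dl2}. After a dilation it reads
\begin{equation}\label{duality}
K_{\beta,N}(s;f)=\frac{e^{p_2(s)/2t}}{\Gamma_n\,t^{d_n/2}}\int_{\R^n}\prod_{j=1}^n\prod_{k=1}^N(iy_j-f_k)\,e^{-p_2(y)/2t}\,\cJ(-iy/t;s)\,|\Delta_n(y)|^{\beta'}d^ny,
\end{equation}
with $\Gamma_n$ as in Appendix \ref{appendix}.

\subsection{Main results}

Throughout, $\beta>0$ and $n\geq1$ are fixed, and convergence of holomorphic functions means locally uniform convergence. A scalar added to a vector is added to each coordinate.

\subsubsection{Multivariate functions}
The limits outside the bulk are indexed by the following entire functions. The notation is that of Hellerstein and Williamson \cite{hw}, except that we allow a complex constant factor.

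\begin{definition}\label{defU}
The class $V_2$ consists of the functions
\begin{equation}\label{product}
H(z)=Cz^m e^{c_1z+c_2z^2/2+c_3z^3/3-c_4z^4/4}\prod_k\Big(1-\frac z{b_k}\Big)\exp\Big\{\frac z{b_k}+\frac{z^2}{2b_k^2}+\frac{z^3}{3b_k^3}\Big\},
\end{equation}
where $C\neq0$, $m$ is a non-negative integer, $c_1,c_2,c_3\in\R$, $c_4\geq0$, and the $b_k$ are finitely or infinitely many nonzero real numbers with $\sum b_k^{-4}<\infty$. The Laguerre--P\'olya class is the subclass of functions $Cz^me^{c_1z-\gamma z^2}\prod_k(1-z/b_k)e^{z/b_k}$ with $\gamma\geq0$ and $\sum b_k^{-2}<\infty$. Its complement in $V_2$ is denoted by $U_2$.
\end{definition}

By Lemma \ref{lemconcave} below, $H\in V_2$ belongs to $U_2$ if and only if it tends to zero along some vertical line.

\begin{definition}\label{defA}
Let $H\in U_2$ tend to zero along $c+i\R$, where $c\in\R$. The multivariate Airy--Pearcey function with symbol $H$ is
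\begin{equation}\label{eqA}
\cA[H](\xi)=\frac1{\Gamma_n}\int_{\R^n}\prod_{j=1}^nH(c+iy_j)\,\cJ(-c-iy;\xi)\,|\Delta_n(y)|^{\beta'}d^ny,\qquad\xi\in\C^n.
\end{equation}
\end{definition}

This function is entire, is not identically zero, and does not depend on $c$ (Proposition \ref{propA}). With $\Pi(z)=\prod_{k=1}^m(b_k-z)$, the previously known limit functions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\textbf{Gaussian} \cite{dl2}: & $H=e^{z^2/2}\,\Pi$, & $\cA[H]=G^{(\beta/2)}_{n,m}(\xi;b)$.\\
\textbf{Airy} \cite{dl2}: & $H=e^{z^3/3}\,\Pi$, & $\cA[H]=(2\pi)^n\Gamma_n^{-1}\mathrm{Ai}^{(\beta/2)}_{n,m}(\xi;b)$.\\
\textbf{Pearcey} \cite{fl}: & $H=e^{\tau z^2/2-z^4/4}\,\Pi$, & $\cA[H]=P^{(\beta/2)}_{n,m}(\tau;\xi;b)$.
\end{tabular}
\end{center}
In the bulk we need, for $0\leq q\leq n$, the functions
\begin{equation}\label{defS}
S_q(\xi)=\cJ(\underbrace{i,\ldots,i}_{q},\underbrace{-i,\ldots,-i}_{n-q};\xi)=e^{-ip_1(\xi)}\,{}_1F_1^{(\beta/2)}(2q/\beta;2n/\beta;2i\xi).
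\end{equation}
The second equality comes from \cite{dl1} and serves only for comparison with \cite{dl1,dl2,fl}.

\subsubsection{Scalings}
We attach to the data $(f,t,E)$ the entire function
\begin{equation}\label{defF}
F(w)=e^{(w-E)^2/2t}\prod_{k=1}^N(w-f_k).
\end{equation}
A \emph{scaling} is a triple $(a,\ell,C)$ with $a\in\R$, $\ell>0$ and $C\in\C\setminus\{0\}$. It defines a symbol $H_N(z)=F(a+\ell z)/C$ and a weighted expectation
\begin{equation}\label{defphi}
\varphi_{\beta,N}(\xi)=\frac1{C^n}\Big(\frac t{\ell^2}\Big)^{d_n/2}\exp\Big\{-\frac{E-a}{\ell}\,p_1(\xi)-\frac t{2\ell^2}\,p_2(\xi)\Big\}\,K_{\beta,N}\Big(E+\frac t\ell\,\xi;f\Big).
\end{equation}

The data single out a scaling. By a theorem of Biane \cite{biane}, there is exactly one $\omega=a+iv$ with $v\geq0$ such that
\begin{equation}\label{omega}
\omega+t\sum_{k=1}^N\frac1{\omega-f_k}=E,\qquad \delta:=\frac1t-\sum_{k=1}^N\frac1{|\omega-f_k|^2}\geq0.
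\end{equation}
Moreover, $\delta=0$ if $v>0$, and $\rho(E)=v/(\pi Nt)$ is the density at $E$ of the free convolution of the empirical measure of $f$ with the semicircle law of variance $Nt$. Put
\begin{equation}\label{defg}
g(w)=\frac{\delta}{w-a}+\sum_{k=1}^N\frac{|\omega-f_k|^{-2}}{w-f_k},\qquad
\lambda=v^2\,\Big|\frac1t-\sum_{k=1}^N\frac1{(\omega-f_k)^2}\Big|.
\end{equation}
The \emph{canonical scaling} is given by
\begin{equation}\label{canonical}
a=\Re\omega,\qquad \ell^3|g(a+i\ell)|=1,\qquad C=F(\omega).
\end{equation}
The equation for $\ell$ has a unique solution by Lemma \ref{lemfactor}. None of these quantities depends on $\beta$ or $n$.

Every sequence of data has a subsequence along which $\lambda$ is bounded or tends to infinity. Theorems \ref{theoclass} and \ref{theobulk} treat these two cases.

\subsubsection{Edge, cusp and outlier limits}

\begin{theorem}[Convergence criterion]\label{theocrit}
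Take any sequence of data and of scalings. If $H_N\to H\in U_2$, then $\varphi_{\beta,N}\to\cA[H]$ on $\C^n$.
\end{theorem}

\begin{theorem}[Classification]\label{theoclass}
Use the canonical scaling \eqref{canonical}.
\begin{enumerate}
\item[(i)] For any sequence of data with $\lambda$ bounded, every subsequence has a further subsequence along which $H_N\to H$ and $\varphi_{\beta,N}\to\cA[H]\not\equiv0$, for some $H\in U_2$.
\item[(ii)] For such a sequence, $\varphi_{\beta,N}$ converges if and only if $H_N$ converges. In particular, convergence for one pair $(\beta,n)$ implies convergence for all pairs.
\item[(iii)] Every $H\in U_2$ occurs in {\rm(i)}, up to a constant factor and a substitution $z\mapsto a_*+\ell_*z$ with $a_*\in\R$, $\ell_*>0$.
\end{enumerate}
\end{theorem}

Thus no source, however finely tuned, produces a higher-order Airy function with symbol such as $e^{z^5}$. On the other hand, the limits depend on infinitely many parameters. The three known families are obtained under the following conditions on four power sums.

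\begin{corollary}[Gaussian, Airy and Pearcey regimes]\label{corsums}
Fix $m\geq0$, and let $a\in\R$ and $\ell>0$ depend on $N$. Suppose that $(f_k-a)/\ell\to b_k\in\R$ for $k\leq m$, and that $f_k\neq a$ for $k>m$. Set
\begin{equation}\label{defu}
u_k=\frac{\ell}{a-f_k}\quad(k>m),\qquad C=(-\ell)^me^{(a-E)^2/2t}\prod_{k>m}(a-f_k).
\end{equation}
Assume that $\max_k|u_k|\to0$ and
\[
\frac{\ell(a-E)}t+\sum u_k\to c_1,\qquad\frac{\ell^2}t-\sum u_k^2\to c_2,\qquad\sum u_k^3\to c_3,\qquad\sum u_k^4\to c_4,
\]
where the limits are finite and $c_2>0$, $c_3\neq0$ or $c_4>0$. Then
\[
\varphi_{\beta,N}\to\cA\Big[e^{c_1z+c_2z^2/2+c_3z^3/3-c_4z^4/4}\prod_{k=1}^m(b_k-z)\Big].
\]
\end{corollary}

At the upper edge, a single condition of Lindeberg type remains, and it is also necessary.

\begin{corollary}[Soft edge]\label{coredge}
Fix $m\geq0$, and define $a>\max_{k>m}f_k$, $E$ and $\ell$ by
\[
\sum_{k>m}\frac1{(a-f_k)^2}=\frac1t,\qquad E=a+\sum_{k>m}\frac t{a-f_k},\qquad\frac1{\ell^3}=\sum_{k>m}\frac1{(a-f_k)^3}.
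\]
Take $C$ from \eqref{defu}, and suppose that $(f_k-a)/\ell\to b_k\in\R$ for $k\leq m$. Then
\[
\varphi_{\beta,N}\to\cA\Big[e^{z^3/3}\prod_{k=1}^m(b_k-z)\Big]\qquad\text{if and only if}\qquad\frac{\max_{k>m}(a-f_k)^{-3}}{\sum_{k>m}(a-f_k)^{-3}}\to0.
\]
\end{corollary}

\subsubsection{Bulk limits}
For $v>0$ we use the scaling
\begin{equation}\label{bulkscaling}
a=\Re\omega,\qquad\ell=v,\qquad C=|F(\omega)|,
\end{equation}
for which $s_j=E+\xi_j/(\pi N\rho(E))$.

\begin{theorem}[Bulk limit]\label{theobulk}
Fix $R>0$ and use \eqref{bulkscaling}. For all $N$, $f$, $t$, $E$ with $\lambda\geq1$, and all $\xi\in\C^n$ with $\max_j|\xi_j|\leq R$,
\begin{equation}\label{eqbulk}
\lambda^{\frac n2+\frac{n(n-2)}{2\beta}}\,\varphi_{\beta,N}(\xi)=\sum_{q=0}^n\gamma_{n,q}\,\lambda^{-\frac{(n-2q)^2}{2\beta}}\Big\{e^{i(n-2q)\Theta}S_q(\xi)+O(\lambda^{-1})\Big\}.
\end{equation}
The implied constants depend only on $\beta$, $n$ and $R$. The constants $\gamma_{n,q}>0$ and the real phase $\Theta$ are listed in Appendix \ref{appendix}.
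\end{theorem}

The dominant terms are $q=n/2$ for even $n$, and $q=(n\pm1)/2$ for odd $n$.

\begin{corollary}[Exact range of bulk universality]\label{corbulk}
Let $n$ be even, take any sequence of data with $v>0$, and use \eqref{bulkscaling}. Then
\[
\frac{\varphi_{\beta,N}(\xi)}{\varphi_{\beta,N}(0)}\to S_{n/2}(\xi)\qquad\text{if and only if}\qquad\lambda\to\infty.
\]
In that case the error is $O(\lambda^{-\min(1,2/\beta)})$ on compact sets. For $t=1/N$ and every source, $\lambda\geq2\pi^4N\rho(E)^4$, so the condition $N^{1/4}\rho(E)\to\infty$ is always sufficient.
\end{corollary}

\begin{remark}[Growing rank]
Let $t=1/N$ and $f_k=0$ for $k>r$, so that our $f_k$ are the $\pi_k$ of \cite{dl2}. Suppose that $N^{1/3}(f_k-1)\to b_k$ for $k\leq m$, and that $f_k\leq1-\varepsilon$ for $m<k\leq r$. If $r=O(N^{1/3})$, Corollary \ref{corsums} applies with $E=2$, $a=1$, $\ell=N^{-1/3}$, $c_2=c_4=0$, $c_3=1$ and
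\[
c_1=\lim_{N\to\infty}N^{-1/3}\sum_{m<k\leq r}\frac{f_k}{1-f_k},
\]
provided this limit exists. For $r=o(N^{1/3})$ we recover Theorems 1.3 and 1.4 of \cite{dl2}. A nonzero $c_1$ translates the limit by $\xi\mapsto\xi-c_1$, so the exponent $1/3$ cannot be increased with this centering. With the centering of Corollary \ref{coredge}, the Airy limit holds for every $r=o(N)$, since then $a\to1$ and $\ell\sim N^{-1/3}$. The supercritical Theorem 1.5 of \cite{dl2} is Corollary \ref{corsums} with $a=\nu>1$, $E=\nu+1/\nu$ and $\ell^{-2}=N(1-\nu^{-2})$.
\end{remark}

The proofs in \cite{dl2,fl} apply steepest descent to a fixed explicit phase. Here there need not be a limiting phase, and we use two structural facts instead. First, $\log|F(x+iy)|$ is a concave function of $y^2$, which turns local information into global bounds. Second, $F'/F$ is a quadratic polynomial times a map from the upper to the lower half-plane, which gives compactness. Factorizations of this kind go back to Levin and Ostrovskii \cite{lo}; see also \cite{hw}. The use of $\omega$ as a saddle point is familiar from the case $\beta=2$ \cite{sh1,cp,cnv}.

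Section \ref{secfunctions} studies the classes $V_2$, $U_2$ and the functions $\cA[H]$. The results above are proved in Section \ref{secproofs}.

\section{Hypergeometric functions and entire functions}\label{secfunctions}

\subsection{Hypergeometric series}\label{secseries}

Let $P_\kappa^{(\alpha)}$ be the monic Jack polynomials in $n$ variables. For a partition $\kappa$ with conjugate $\kappa'$, let $h_\kappa=\prod_{(i,j)\in\kappa}(1+\kappa_i-j+(\kappa'_j-i)/\alpha)$. Then
\[
{}_0\mathcal F_0^{(\alpha)}(x;y)=\sum_\kappa\frac{P^{(\alpha)}_\kappa(x)P^{(\alpha)}_\kappa(y)}{h_\kappa\,P^{(\alpha)}_\kappa(1,\ldots,1)},
\]
where $\kappa$ runs over the partitions with at most $n$ parts \cite[Chapter 13]{forrester}. We use three known facts, stated for $\cJ$ and valid for every $\alpha>0$.

First, $\cJ$ is entire, symmetric in each set of variables, and invariant under the exchange of $x$ and $y$. For $c\in\C$ it satisfies \cite[Section 2]{dl1}
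\begin{equation}\label{translation}
\cJ(0;y)=1,\qquad\cJ(cx;y)=\cJ(x;cy),\qquad\cJ(c+x;y)=e^{cp_1(y)}\cJ(x;y).
\end{equation}

Second, Jack polynomials have non-negative coefficients \cite{ks}. Comparing the series term by term with the one for $\cJ(x;1,\ldots,1)=e^{p_1(x)}$ gives
\begin{equation}\label{Jbound}
|\cJ(x;y)|\leq\exp\Big\{\max_j|y_j|\sum_j|x_j|\Big\}.
\end{equation}

Third, $\cJ$ is the symmetrized Dunkl kernel of type $A_{n-1}$ with multiplicity $2/\beta$ \cite{bf}. The inversion theorem for the Dunkl transform \cite{dejeu} therefore says the following. If $\phi$ is a symmetric Schwartz function on $\R^n$, then so is
\[
\hat\phi(\xi)=\frac1{\Gamma_n}\int_{\R^n}\phi(y)\cJ(-iy;\xi)|\Delta_n(y)|^{\beta'}d^ny,
\]
and
\begin{equation}\label{dunkl}
\phi(y)=\frac1{\Gamma_n}\int_{\R^n}\hat\phi(\xi)\cJ(iy;\xi)|\Delta_n(\xi)|^{\beta'}d^n\xi.
\end{equation}

\subsection{Entire functions with real zeros}

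For $H\in V_2$, $x\in\R$ and $y>0$, put
\[
Q_H(x,y)=\frac1y\,\Im\frac{H'}{H}(x+iy).
\]
Let $I_H$ be the set of $x\in\R$ such that $H$ tends to zero along $x+i\R$.

\begin{lemma}[Concavity]\label{lemconcave}
Let $H\in V_2$. For all $x,y\in\R$ and $y_0>0$,
\begin{equation}\label{tangent}
|H(x+iy)|\leq|H(x+iy_0)|\exp\Big\{-\frac12Q_H(x,y_0)\,(y^2-y_0^2)\Big\}.
\end{equation}
We have $x\in I_H$ if and only if $Q_H(x,y)>0$ for some $y>0$. The set $I_H$ is an open interval, and it is nonempty if and only if $H\in U_2$. For $x$ in a compact subset of $I_H$, there is a uniform bound $|H(x+iy)|\leq Be^{-\varepsilon y^2}$ with $\varepsilon>0$.
\end{lemma}

\begin{proof}
Fix $x$ and regard $\log|H(x+iy)|$ as a function of $\tau=y^2$. In \eqref{product}, a zero $b$ contributes $\frac12\log((x-b)^2+\tau)$, up to a constant. The real part of a real polynomial of degree at most three is affine in $\tau$. The quartic term contributes $-c_4(x^4-6x^2\tau+\tau^2)/4$. Hence the function is concave. Its derivative at $\tau=y_0^2$ is $-Q_H(x,y_0)/2$, and \eqref{tangent} says that it lies below its tangent.

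If $Q_H(x,y_0)>0$, then \eqref{tangent} gives a Gaussian bound that is uniform in a neighborhood of $x$. If $Q_H(x,y)\leq0$ for all $y>0$, then $|H(x+iy)|$ is non-decreasing in $y>0$, so $x\notin I_H$. This proves the description of $I_H$, its openness, and the last assertion.

For $z=x+iy$ we have
\[
Q_H(x,y)=c_2+2c_3x+c_4(y^2-3x^2)-\frac m{|z|^2}+\sum_k\Big(\frac1{b_k^2}+\frac{2x}{b_k^3}-\frac1{|z-b_k|^2}\Big).
\]
Every term is non-decreasing in $y$. If $c_4>0$ or $\sum b_k^{-2}=\infty$, the limit as $y\to\infty$ is $+\infty$, so $I_H=\R$. Otherwise the limit is $\tilde c_2+2\tilde c_3x$, where $\tilde c_j=c_j+\sum b_k^{-j}$, and
\[
H(z)=Cz^me^{c_1z+\tilde c_2z^2/2+\tilde c_3z^3/3}\prod_k(1-z/b_k)e^{z/b_k}.
\]
Then $I_H=\{x:\tilde c_2+2\tilde c_3x>0\}$. So $I_H$ is empty exactly when $c_4=0$, $\sum b_k^{-2}<\infty$, $\tilde c_3=0$ and $\tilde c_2\leq0$. These are the Laguerre--P\'olya functions.
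\end{proof}

Let $\cE_N$ be the set of nonzero constant multiples of the functions \eqref{defF}. Its elements are the functions $e^{Az^2+Bz}P(z)$, where $A>0$, $B\in\R$, and $P$ is a polynomial of degree $N$ with real zeros. They belong to $U_2$ and have $I_H=\R$. Every symbol $H_N$ lies in $\cE_N$.

If $u_k$ are real numbers depending on $N$, with $\max|u_k|\to0$, $\sum u_k^3\to c_3$ and $\sum u_k^4\to c_4$, then
\begin{equation}\label{taylor}
\prod_k(1+u_kz)e^{-u_kz+u_k^2z^2/2}\to e^{c_3z^3/3-c_4z^4/4}.
\end{equation}
Indeed, on a compact set, the terms of degree at least five in the logarithm add up to $O(\max|u_k|\sum u_k^4)$.

The next lemma is a variant of the classical theorem of Laguerre and P\'olya. We include a proof.

\begin{lemma}[Closure]\label{lemclosure}
If $H_N\in\cE_N$ converges along a subsequence to $H\not\equiv0$, then $H\in V_2$. Conversely, every $H\in V_2$ is the limit of a sequence $H_N\in\cE_N$.
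\end{lemma}

\begin{proof}
By Hurwitz's theorem the zeros of $H$ are real. Also, $H'/H$ is real on $\R$. Choose $x_0\in\R$ with $H(x_0)\neq0$, and a large $R$ with $H(\pm R)\neq0$. Counting the zeros $b$ of $H$ with multiplicity, put
\[
T_R(z)=-\frac16\Big(\frac{H'}H\Big)'''(z)-\sum_{|b|<R}\frac1{(z-b)^4}.
\]
For $|z|<R$ with $H(z)\neq0$, $T_R(z)$ is the limit of $\sum(z-b)^{-4}$ over the zeros $b$ of $H_N$ with $|b|>R$. Hence $T_R(x_0)\geq0$, and $T_R(z)=T_R(x_0)(1+O(1/R))$ for fixed $z$.

The first fact shows that $\sum_b(x_0-b)^{-4}<\infty$ and that $T_R(x_0)$ decreases to some $c_4\geq0$ as $R\to\infty$. The second then gives
\[
(H'/H)'''(z)=-6c_4-6\sum_b(z-b)^{-4}.
\]
Integration yields \eqref{product}, with real coefficients because $H'/H$ is real on $\R$.

For the converse, truncation of the product and a diagonal argument reduce the problem to $H=e^{c_1z+c_2z^2/2+c_3z^3/3-c_4z^4/4}P(z)$, where $P$ is a polynomial with real zeros. Let $L=\lfloor(N-\deg P)/3\rfloor$, and choose $N-\deg P$ nonzero numbers $u_k$ as follows. Take $L$ of them equal to $u$ and $L$ equal to $-u$, where $2Lu^4=c_4+L^{-1/2}$. Take the others equal to the real cube root of $c_3/L$ if $c_3\neq0$, and to $1/N$ if $c_3=0$. By \eqref{taylor},
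\[
e^{c_1z+c_2z^2/2}P(z)\prod_k(1+u_kz)e^{-u_kz+u_k^2z^2/2}\to H(z).
\]
The left side belongs to $\cE_N$ for large $N$, since $\sum u_k^2\to\infty$.
\end{proof}

\subsection{Airy--Pearcey type functions}

\begin{proposition}\label{propA}
Let $H\in U_2$.
\begin{enumerate}
\item[(i)] The integral \eqref{eqA} is entire in $\xi$ and independent of $c\in I_H$.
\item[(ii)] If $H_N\in U_2$ and $H_N\to H$, then $\cA[H_N]\to\cA[H]$.
\item[(iii)] For $c\in I_H$, the function $e^{cp_1(\xi)}\cA[H](\xi)$ is a Schwartz function on $\R^n$, and
\begin{equation}\label{inversion}
H(z)^n=\frac1{\Gamma_n}\int_{\R^n}e^{zp_1(\xi)}\cA[H](\xi)\,|\Delta_n(\xi)|^{\beta'}d^n\xi,\qquad\Re z\in I_H.
\end{equation}
In particular, $\cA[H]\not\equiv0$.
\item[(iv)] If $\tilde H\in U_2$ and $\cA[\tilde H]=\cA[H]$, then $\tilde H^n=H^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lemconcave} and \eqref{Jbound}, the integral is holomorphic in $\xi\in\C^n$ and in $c$, for complex $c$ in the strip $\Re c\in I_H$. Since $\Delta_n$ is translation invariant, the integral is unchanged when $c$ is shifted by an imaginary number. It is therefore constant in $c$.

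(ii) Choose $c$ and $y_0$ with $Q_H(c,y_0)>0$. We have $H_N(c+iy_0)\to H(c+iy_0)$ and $Q_{H_N}(c,y_0)\to Q_H(c,y_0)$. By \eqref{tangent}, $|H_N(c+iy)|\leq Be^{-\varepsilon y^2}$ for all large $N$ and all $y$, with $B$ and $\varepsilon>0$ independent of $N$. The claim follows from \eqref{Jbound} and dominated convergence.

(iii) By Lemma \ref{lemconcave} and Cauchy's estimates, $\phi(y)=\prod_jH(c+iy_j)$ is a Schwartz function. By \eqref{translation}, $\hat\phi=e^{cp_1}\cA[H]$. Taking $y_1=\cdots=y_n$ in \eqref{dunkl} gives \eqref{inversion}.

(iv) By (iii), the integral in \eqref{inversion} converges absolutely for $\Re z\in I_H\cup I_{\tilde H}$. It is therefore holomorphic in the strip over the convex hull of this set. It agrees with the entire function $H^n$ on one open subset of that strip and with $\tilde H^n$ on another, so $H^n=\tilde H^n$.
\end{proof}

\section{Proofs for the scaling limits}\label{secproofs}

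\subsection{General procedure}

\begin{proposition}\label{propexact}
For all data and all scalings, $\varphi_{\beta,N}=\cA[H_N]$.
\end{proposition}

\begin{proof}
By \eqref{translation} in $N$ variables, the density \eqref{density} is invariant under a simultaneous translation of $x$ and $f$. Hence $K_{\beta,N}(s;f)=K_{\beta,N}(s-a;f-a)$. Apply \eqref{duality} to the right side, with $s=E+\sigma$. We have
\begin{align*}
\cJ(-iy/t;E-a+\sigma)&=e^{i(a-E)p_1(y)/t}\cJ(-iy/t;\sigma),\\
p_2(E-a+\sigma)&=n(E-a)^2+2(E-a)p_1(\sigma)+p_2(\sigma).
\end{align*}
Collecting the exponentials, we obtain
\[
K_{\beta,N}(E+\sigma;f)=\frac{e^{(E-a)p_1(\sigma)/t+p_2(\sigma)/2t}}{\Gamma_n\,t^{d_n/2}}\int_{\R^n}\prod_{j=1}^nF(a+iy_j)\,\cJ(-iy/t;\sigma)\,|\Delta_n(y)|^{\beta'}d^ny.
\]
Now put $\sigma=t\xi/\ell$ and replace $y$ by $\ell y$, which produces the factor $\ell^{d_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theocrit}]
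Combine Propositions \ref{propexact} and \ref{propA}(ii).
\end{proof}

Let $\C_+$ be the open upper half-plane. Let $\cM$ be the set of holomorphic functions $M$ on $\C_+$ with $\Im M\leq0$ and $|M(i)|=1$. By Montel's theorem, $\cM$ is compact. By the maximum principle, an element of $\cM$ either is one of the constants $\pm1$ or has $\Im M<0$ everywhere. In particular, it has no zeros.

\begin{lemma}[Factorization]\label{lemfactor}
With $\omega=a+iv$ and $g$ as in \eqref{omega} and \eqref{defg},
\begin{equation}\label{factor}
\frac{F'}F(w)=(w-\omega)(w-\bar\omega)\,g(w),\qquad\text{and}\qquad\Big|\frac{d\log|g(a+iy)|}{d\log y}\Big|\leq1\quad(y>0).
\end{equation}
The equation for $\ell$ in \eqref{canonical} has a unique solution. If $\eta=v/\ell$, then $\lambda/2$ lies between $\eta^2$ and $\eta^4$.
\end{lemma}

\begin{proof}
The function $F'/F=(w-E)/t+\sum_k(w-f_k)^{-1}$ vanishes at $\omega$ and $\bar\omega$. Its quotient by $(w-\omega)(w-\bar\omega)$ is rational and vanishes at infinity. Each $f_k$ contributes a simple pole with residue $|\omega-f_k|^{-2}$. If $v>0$, there is no other pole. If $v=0$, there is at most one more, a simple pole at $a$ with residue $(F'/F)'(a)=\delta$. So the quotient is $g$.

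Since the residues are non-negative, $\Im g<0$ and $|g'(w)|\leq|\Im g(w)|/\Im w$ on $\C_+$. This gives the inequality in \eqref{factor}. It follows that $\log(y^3|g(a+iy)|)$, as a function of $\log y$, has slope between $2$ and $4$. This proves that $\ell$ exists and is unique.

If $v>0$, differentiation of \eqref{factor} gives
\begin{equation}\label{second}
v^2\Big(\frac1t-\sum_k\frac1{(\omega-f_k)^2}\Big)=2iv^3g(\omega).
\end{equation}
Thus $\lambda/2=v^3|g(a+iv)|$, and the last claim follows from the bounds on the slope. If $v=0$, then $\lambda=\eta=0$.
\end{proof}

\subsection{Bulk limit}

For $M\in\cM$ and $z\in\C_+$, define
\[
\Psi_M(z)=\frac12\int_i^z(\zeta^2+1)M(\zeta)\,d\zeta.
\]
Let $G(z)=F(a+vz)/|F(\omega)|$ be the symbol for the scaling \eqref{bulkscaling}. By \eqref{factor} and \eqref{second},
\begin{equation}\label{Gform}
G(z)=e^{i\psi+\lambda\Psi_M(z)}\quad\text{on }\C_+,\qquad M(z)=\frac{g(a+vz)}{|g(\omega)|},\qquad\Psi_M''(i)=e^{i\theta},
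\end{equation}
where $\psi$ and $\theta\in(-\pi/2,\pi/2)$ are given in \eqref{phases}. Also $G(\bar z)=\overline{G(z)}$.

The imaginary axis passes through both saddle points $\pm i$. It is not a uniformly good contour, because $\theta$ can approach $\pm\pi/2$, for instance near an edge. The next lemma shows that one of three fixed contours always works. Put
\[
\chi(y)=\min\{\max\{|y|-1,-\tfrac12\},1\}.
\]

\begin{lemma}[Uniform descent]\label{lemdescent}
There is an absolute constant $c_0>0$ with the following property. For all data with $v>0$, there is $\epsilon\in\{-1,0,1\}$ such that
\begin{equation}\label{descent}
|G(\epsilon\chi(y)+iy)|\leq e^{-c_0\lambda(|y|-1)^2},\qquad y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Write $z_\epsilon(y)=\epsilon(y-1)+iy$. Let $c_\epsilon(M)$ be the smallest of the three numbers
\[
\min_{1/2\leq y\leq2}\frac{-\Re\Psi_M(z_\epsilon(y))}{(y-1)^2},\qquad-\Im\Psi_M'(z_\epsilon(\tfrac12)),\qquad\Im\Psi_M'(z_\epsilon(2)).
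\]
The holomorphic function $\Psi_M(z)/(z-i)^2$ depends continuously on $M$, so $c_\epsilon$ is continuous on $\cM$. If $\Im M<0$ on $\C_+$, then $c_\epsilon(M)>0$ for $\epsilon=0$, because
\[
-\frac d{dy}\Re\Psi_M(iy)=\Im\Psi_M'(iy)=\frac12(y^2-1)\,|\Im M(iy)|.
\]
If $M$ is the constant $\epsilon=\pm1$, then $c_\epsilon(M)>0$, because
\[
\Re\Psi_M(z_\epsilon(y))=-\frac13(y-1)^2(y+2),\qquad\Im\Psi_M'(z_\epsilon(y))=y(y-1).
\]
By compactness, there is $c>0$ such that $\max_\epsilon c_\epsilon(M)\geq c$ for all $M\in\cM$.

Take $M$ from \eqref{Gform}, and $\epsilon$ with $c_\epsilon(M)\geq c$. We prove \eqref{descent} with $c_0=c/4$. By symmetry we may assume $y\geq0$. For $\frac12\leq y\leq2$ the bound is immediate. For the other ranges we use \eqref{tangent}, noting that $Q_G(x,y)=\lambda\Im\Psi_M'(x+iy)/y$.

For $0\leq y\leq\frac12$, take $y_0=\frac12$. Since $Q_G(-\epsilon/2,\frac12)<0$, we get
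\[
|G(-\epsilon/2+iy)|\leq|G(z_\epsilon(\tfrac12))|\leq e^{-c\lambda/4}.
\]
For $y\geq2$, take $y_0=2$. Since $Q_G(\epsilon,2)\geq c\lambda/2$, we get
\[
|G(\epsilon+iy)|\leq e^{-c\lambda-c\lambda(y^2-4)/4}=e^{-c\lambda y^2/4}.\qedhere
\]
\end{proof}

The factor $|\Delta_n|^{\beta'}$ is not analytic. As in \cite{dl1}, we order the variables before moving the contour. Let $W=\{y\in\R^n:y_1<\cdots<y_n\}$. For $w\in\C^n$ with $\Re w\in W$, put
\[
\Omega(w)=\prod_{j=1}^nG(iw_j)\;\cJ(-iw;\xi)\prod_{j<l}(w_l-w_j)^{\beta'}.
\]
All powers are principal, so $\Omega$ is holomorphic.

\begin{lemma}[Deformation]\label{lemdeform}
Let $h=\epsilon\chi$ and $w_j=y_j-ih(y_j)$. Then
\begin{equation}\label{deformed}
\Gamma_n\,\cA[G](\xi)=n!\int_W\Omega(w)\prod_{j=1}^n(1-ih'(y_j))\,d^ny.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq\tau\leq1$, put $w_j^\tau=y_j-i\tau h(y_j)$ and $e_j=1-i\tau h'(y_j)$. Away from the corners of $h$,
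\[
\frac\partial{\partial\tau}\Big(\Omega(w^\tau)\prod_le_l\Big)=\sum_{j=1}^n\frac\partial{\partial y_j}\Big(-ih(y_j)\,\Omega(w^\tau)\prod_{l\neq j}e_l\Big).
\]
Every term is integrable on $[0,1]\times W$. Indeed, $G$ and $G'$ have Gaussian decay in vertical strips, and $|y_l-y_j|\leq|w_l^\tau-w_j^\tau|\leq2|y_l-y_j|$, so the singularities are at worst $|y_l-y_j|^{\beta'-1}$.

The $j$th bracket on the right is absolutely continuous in $y_j$ between $y_{j-1}$ and $y_{j+1}$, where $y_0=-\infty$ and $y_{n+1}=\infty$. It vanishes at both ends, since $\beta'>0$. Hence $\int_W\Omega(w^\tau)\prod_le_l\,d^ny$ has the same value at $\tau=0$ and $\tau=1$. At $\tau=0$ it equals $\Gamma_n\cA[G](\xi)/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theobulk}]
By Proposition \ref{propexact}, $\varphi_{\beta,N}=\cA[G]$. We evaluate \eqref{deformed}, with $\epsilon$ from Lemma \ref{lemdescent}. All constants below depend only on $\beta$, $n$ and $R$.

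By \eqref{descent} and \eqref{Jbound}, the region where $\big||y_j|-1\big|>\frac12$ for some $j$ contributes $O(e^{-c_0\lambda/8})$. The rest of $W$ splits into sectors indexed by $q=0,\ldots,n$. In sector $q$ we have $y_j=-1+u_j$ for $j\leq q$ and $y_l=1+u_l$ for $l>q$, with $u\in[-\frac12,\frac12]^n$. With $\kappa=1-i\epsilon$, this gives $w_j=-1+\bar\kappa u_j$ and $w_l=1+\kappa u_l$. Removing the ordering within each of the two groups, we find that sector $q$ contributes
\begin{equation}\label{sector}
\binom nq e^{i(n-2q)\psi}\,\bar\kappa^{\,d_q}\kappa^{\,d_{n-q}}\int_{[-1/2,1/2]^n}e^{\lambda T(u)}B(u)D(u)\,d^nu,
\end{equation}
where
\begin{align*}
T(u)&=\sum_{j\leq q}\overline{\Psi_M(i-i\kappa u_j)}+\sum_{l>q}\Psi_M(i+i\kappa u_l),\\
B(u)&=\cJ(-iw;\xi)\prod_{j\leq q<l}(2+\kappa u_l-\bar\kappa u_j)^{\beta'},\\
D(u)&=|\Delta_q(u_1,\ldots,u_q)|^{\beta'}\,|\Delta_{n-q}(u_{q+1},\ldots,u_n)|^{\beta'}.
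\end{align*}
On the cube, the derivatives of $T$ and $B$ of any fixed order are uniformly bounded. For $T$ this follows from the compactness of $\cM$. For $B$ it follows from $\Re(2+\kappa u_l-\bar\kappa u_j)\geq1$.

Let $T_k$ and $B_k$ be the homogeneous Taylor terms of degree $k$ at $u=0$. Then $T_0=T_1=0$ and
\[
T_2=-\frac{\bar\zeta}2\sum_{j\leq q}u_j^2-\frac\zeta2\sum_{l>q}u_l^2,\qquad\zeta=e^{i\theta}\kappa^2,\qquad B_0=2^{\beta'q(n-q)}S_q(\xi).
\]
By \eqref{descent}, $\Re T\leq-c_0|u|^2$ on the cube. Letting $u\to0$ along rays gives $\Re T_2\leq-c_0|u|^2$, that is, $\Re\zeta\geq2c_0$. The same upper bound then holds on the segment between $T_2$ and $T$. Taylor's formula for the exponential along this segment gives
\[
e^{\lambda T}B=e^{\lambda T_2}\big(B_0+B_1+\lambda B_0T_3\big)+O\Big(\big(|u|^2+\lambda|u|^4+\lambda^2|u|^6\big)e^{-c_0\lambda|u|^2}\Big).
\]

The function $D$ is even and homogeneous of degree $d_q+d_{n-q}-n$. So the odd terms $B_1$ and $T_3$ integrate to zero, and the remainder contributes $O(\lambda^{-1-(d_q+d_{n-q})/2})$. Extending the integral of $e^{\lambda T_2}D$ to $\R^n$ costs an exponentially small error. By \eqref{mehta}, the extended integral is
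\[
\Gamma_q\Gamma_{n-q}\,(\lambda\bar\zeta)^{-d_q/2}(\lambda\zeta)^{-d_{n-q}/2}.
\]
Since $|\theta|<\pi/2$ and $|\arg\kappa|\leq\pi/4$, the principal argument of $\zeta$ is $\theta+2\arg\kappa$. Hence the powers of $\kappa$ and $\bar\kappa$ cancel, and \eqref{sector} equals
\[
\Gamma_n\,\gamma_{n,q}\,\lambda^{-(d_q+d_{n-q})/2}\Big\{e^{i(n-2q)\psi-i(d_{n-q}-d_q)\theta/2}S_q(\xi)+O(\lambda^{-1})\Big\}.
\]
Summing over $q$ and using \eqref{exponents} proves \eqref{eqbulk}.
\end{proof}

\subsection{Limits outside the bulk: classification}

\begin{proof}[Proof of Theorem \ref{theoclass}]
(i) By Lemma \ref{lemfactor}, $\eta_N=v/\ell$ is bounded, say by $B$, and
\begin{equation}\label{canonicalform}
\frac{H_N'}{H_N}(z)=(z^2+\eta_N^2)M_N(z),\qquad M_N(z)=\ell^3g(a+\ell z)\in\cM,\qquad H_N(i\eta_N)=1.
\end{equation}
The inequality in \eqref{factor} gives $|M_N(iy)|\leq\max(y,1/y)$. Hence $|H_N'/H_N(iy)|\leq(B+1)^3$ for $\eta_N<y\leq\eta_N+1$, and so $\log|H_N(i\eta_N+i)|$ is bounded.

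Since $\cM$ is compact, $H_N'/H_N$ is uniformly bounded on compact subsets of $\C_+$. Therefore the same is true of $\log|H_N|$. Now \eqref{tangent} with $y_0=1$ shows that $H_N$ is uniformly bounded on compact subsets of $\C$.

Any subsequence thus has a further subsequence along which $H_N\to H$, $\eta_N\to\eta$ and $M_N\to M\in\cM$. In the limit,
\begin{equation}\label{limitform}
H(i\eta)=1,\qquad\frac{H'}H(z)=(z^2+\eta^2)M(z)\quad\text{on }\C_+.
\end{equation}
Lemma \ref{lemclosure} gives $H\in V_2$. If $\Im M<0$, then $Q_H(0,y)>0$ for $y>\eta$. If $M=\pm1$, then $Q_H(\pm1,y)=2$. In both cases $H\in U_2$ by Lemma \ref{lemconcave}. Theorem \ref{theocrit} and Proposition \ref{propA}(iii) complete the proof of (i).

(ii) If $H_N$ converges, its limit is in $U_2$ by (i), and Theorem \ref{theocrit} applies. Conversely, suppose that $\varphi_{\beta,N}$ converges, and let $H$ and $\tilde H$ be limit points of $H_N$. They satisfy \eqref{limitform} with some $(\eta,M)$ and $(\tilde\eta,\tilde M)$, and $\cA[H]=\cA[\tilde H]$. By Proposition \ref{propA}(iv), $\tilde H$ is a constant multiple of $H$. Hence
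\[
(z^2+\eta^2)M(z)=(z^2+\tilde\eta^2)\tilde M(z).
\]
As $M$ and $\tilde M$ have no zeros in $\C_+$, we get $\eta=\tilde\eta$. Then $H(i\eta)=\tilde H(i\eta)=1$ forces $H=\tilde H$. The normal family $H_N$ has a single limit point, so it converges.

(iii) Let $H\in U_2$. By Lemma \ref{lemclosure}, there are data and constants $C_N$ such that $F_N/C_N\to H$. By \eqref{factor},
\[
(z-\omega_N)(z-\bar\omega_N)\,g_N(z)\to\frac{H'}H(z)\quad\text{on }\C_+.
\]
If $|\omega_N|\to\infty$ along a subsequence, then $|\omega_N|^2g_N\to H'/H$ along it. This would give $Q_H\leq0$ everywhere, contrary to $H\in U_2$. So $\omega_N$ is bounded.

Take any subsequence along which $\omega_N\to a_*+iv_*$, and choose $y_0>v_*$ with $H'(a_*+iy_0)\neq0$. Then $|g_N(a_N+iy_0)|$ has a finite positive limit. By the inequality in \eqref{factor}, $\ell_N$ stays in a compact subset of $(0,\infty)$. Hence $\eta_N$ and $\lambda$ are bounded along this subsequence. Since every subsequence contains one of this kind, $\lambda$ is bounded along the whole sequence.

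Along a further subsequence, $\ell_N\to\ell_*>0$ and, by (i), the canonical symbols have a nonzero limit. They are constant multiples of $F_N(a_N+\ell_Nz)/C_N$, which tends to $H(a_*+\ell_*z)$. Their limit is therefore a constant multiple of $H(a_*+\ell_*z)$.
\end{proof}

\subsection{Gaussian, Airy and Pearcey regimes}

\begin{proof}[Proof of Corollary \ref{corsums}]
Let $G_N$ be the product on the left side of \eqref{taylor}, taken over $k>m$. With the constant $C$ of \eqref{defu},
\begin{multline}\label{HNsums}
H_N(z)=G_N(z)\prod_{k=1}^m\Big(\frac{f_k-a}\ell-z\Big)\\
\times\exp\Big\{\Big(\frac{\ell(a-E)}t+\sum u_k\Big)z+\Big(\frac{\ell^2}t-\sum u_k^2\Big)\frac{z^2}2\Big\}.
\end{multline}
By \eqref{taylor}, this converges to the stated symbol. The condition on $c_2,c_3,c_4$ says that the symbol is in $U_2$, so Theorem \ref{theocrit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coredge}]
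With these choices the exponential in \eqref{HNsums} equals $1$, and we have $0<u_k\leq1$ and $\sum u_k^3=1$. The stated condition means that $\max u_k\to0$. If it holds, then $\sum u_k^4\to0$, and Corollary \ref{corsums} gives the Airy limit.

If it fails, pass to a subsequence along which $\max u_k\to u>0$. There is an absolute constant $B$ such that $|(1+w)e^{-w+w^2/2}|\leq e^{B|w|^3}$ on $\C$. Hence $|G_N(z)|\leq e^{B|z|^3}$, and along a further subsequence $G_N\to G_*$, with $G_*(0)=1$ and $G_*(-1/u)=0$. Near the origin,
\[
\frac{G_N'}{G_N}(z)=\sum_{k>m}\frac{u_k^3z^2}{1+u_kz}=z^2+O(z^3),
\]
uniformly in $N$. So $Q_{G_*}(x,x)>0$ for small $x>0$.

By Lemmas \ref{lemclosure} and \ref{lemconcave}, $G_*$ is in $U_2$ and has Gaussian decay on a vertical line. Therefore $H=G_*\prod_{k\leq m}(b_k-z)$ is in $U_2$ as well, and $\varphi_{\beta,N}\to\cA[H]$ along the subsequence. Since $G_*$ has a zero, $G_*^n\neq e^{nz^3/3}$. By Proposition \ref{propA}(iv), $\cA[H]$ differs from the Airy limit.
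\end{proof}

\subsection{Range of the bulk limit}

\begin{proof}[Proof of Corollary \ref{corbulk}]
Since $n$ is even, $\varphi_{\beta,N}(0)>0$. In \eqref{eqbulk}, the terms with $q\neq n/2$ are $O(\lambda^{-2/\beta})$, and $S_{n/2}(0)=1$. This proves the convergence and the error bound when $\lambda\to\infty$.

Taking real parts in \eqref{second} and using the Cauchy--Schwarz inequality, we get
\[
\lambda\geq2v^4\sum_k\frac1{|\omega-f_k|^4}\geq\frac{2v^4}N\Big(\sum_k\frac1{|\omega-f_k|^2}\Big)^2=\frac{2v^4}{Nt^2}.
\]
For $t=1/N$ we have $v=\pi\rho(E)$, which gives the stated lower bound.

Finally, suppose that the ratio converges to $S_{n/2}$ while $\lambda$ is bounded along a subsequence. Let $H_N$ be the canonical symbols. By Theorem \ref{theoclass}(i), we may assume that $H_N\to H\in U_2$ and $\eta_N\to\eta$. Comparing \eqref{defphi} for the scalings \eqref{canonical} and \eqref{bulkscaling} gives
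\[
\cA[H_N](\xi)=\cA[H_N](0)\,\frac{\varphi_{\beta,N}(\eta_N\xi)}{\varphi_{\beta,N}(0)}.
\]
Hence $\cA[H](\xi)=\cA[H](0)S_{n/2}(\eta\xi)$, and $\cA[H](0)\neq0$ because $\cA[H]\not\equiv0$. By \eqref{translation}, $S_{n/2}(x,\ldots,x)=1$. So $\cA[H]$ is a nonzero constant on the diagonal, and $e^{cp_1}\cA[H]$ is not a Schwartz function for any $c\in\R$. This contradicts Proposition \ref{propA}(iii).
\end{proof}

\section{Conclusion}

For an arbitrary source, the correlations of characteristic polynomials near a point $E$ are governed by the entire function \eqref{defF} near its critical point $\omega$. If $\lambda\to\infty$, they follow the universal bulk formula. If $\lambda$ is bounded, their limits are the functions $\cA[H]$ with $H\in U_2$. The phase transitions of \cite{dl2} and the Gaussian-ensemble transition of \cite{fl} are particular instances. The scales and the conditions for convergence do not depend on $\beta$.

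These results concern a fixed number of characteristic polynomials. They do not establish convergence of the eigenvalue point process. It is natural to ask whether, for every $\beta$, each $H\in U_2$ also labels a limiting point process. The corresponding classification for the chiral ensemble is not treated here: our proof uses the translation property \eqref{translation}, which the chiral kernel does not have.

\appendix

\section{Notation and constants}\label{appendix}

For $q\geq0$, put
\[
d_q=q+\frac{2q(q-1)}\beta,\qquad\Gamma_q=(2\pi)^{q/2}\prod_{j=1}^q\frac{\Gamma(1+2j/\beta)}{\Gamma(1+2/\beta)}.
\]
In particular $\Gamma_0=1$, and $\Gamma_q$ is the constant $\Gamma_{4/\beta,q}$ of \cite{dl2}. Mehta's integral \cite{forrester}, continued analytically in $\zeta$, is
\begin{equation}\label{mehta}
\int_{\R^q}e^{-\zeta p_2(u)/2}\,|\Delta_q(u)|^{\beta'}d^qu=\zeta^{-d_q/2}\,\Gamma_q,\qquad\Re\zeta>0.
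\end{equation}
The exponents satisfy
\begin{equation}\label{exponents}
d_q+d_{n-q}=n+\frac{n(n-2)+(n-2q)^2}{\beta},\qquad d_{n-q}-d_q=(n-2q)\Big(1+\frac{2(n-1)}\beta\Big).
\end{equation}
The coefficients in Theorem \ref{theobulk} are
\[
\gamma_{n,q}=\binom nq\,2^{4q(n-q)/\beta}\,\frac{\Gamma_q\,\Gamma_{n-q}}{\Gamma_n},
\]
and the phases are
\begin{equation}\label{phases}
\psi=\arg F(\omega),\qquad\theta=\arg\Big(\frac1t-\sum_{k=1}^N\frac1{(\omega-f_k)^2}\Big),\qquad\Theta=\psi-\Big(\frac12+\frac{n-1}\beta\Big)\theta.
\end{equation}
Here $\theta$ is the principal argument. It lies in $(-\pi/2,\pi/2)$ by \eqref{second}, since $\Im g(\omega)<0$.

\end{document}
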